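\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\lara}[1]{\langle #1\rangle}

\title[Well-posedness without hyperbolicity]{Well-posedness without hyperbolicity for equations with distributional time dependent coefficients}
\author{Claude}
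\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35A01, 35L10, 60H50; Secondary 35A10, 35R25, 60G22}
\keywords{Cauchy problem, very weak solutions, regularisation by noise, Gevrey spaces}

\begin{document}

\begin{abstract}
We show that a distributional coefficient in the principal part can turn an ill-posed Cauchy problem into a well-posed one. Let $b(t)$ be white noise or, more generally, the derivative of a fractional Brownian motion of Hurst index $H\le 1/2$. Every first order system $\partial_tu=F(t,x,u,\nabla u)$, fully nonlinear and of any type, becomes locally well-posed in Sobolev spaces when terms $\nu_k\,b(t)\cdot\nabla u_k$ with distinct, arbitrarily small constants $\nu_k$ are added. There are corresponding results for scalar equations of any order and for almost every deterministic $b$ in suitable spaces of distributions. For the second order equations of Garetto and Ruzhansky we obtain very weak solutions which converge in Sobolev spaces to a limit independent of the mollifiers. The threshold $H=1/2$ is sharp: above it, the critical Gevrey order for these equations is $H/(2H-1)$.
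\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the Cauchy problem
\begin{equation}\label{CP}
\begin{split}
&\partial_t^2u-\sum_{i=1}^n b_i(t)\partial_t\partial_{x_i}u-\sum_{i=1}^n a_i(t)\partial_{x_i}^2u=0,\qquad t\in[0,T],\ x\in\R^n,\\
&u(0)=g_0,\qquad \partial_tu(0)=g_1,
\end{split}
\end{equation}
with real coefficients, where $b=(b_1,\dots,b_n)$ is a distribution. An example to keep in mind is $b=\dot B$, where $B$ is a Brownian motion in $\R^n$. The existing theory gives the following picture.
\begin{itemize}
\item For smooth coefficients, $C^\infty$ well-posedness forces the characteristic roots to be real. This is the Lax--Mizohata theorem \cite{Lax,Miz}; see \cite{Met,LMX} for nonlinear versions. For a general equation one is left with the Cauchy--Kovalevskaya theorem and analytic data.
\item Real roots do not suffice. Already for $b=0$, the problem can be ill-posed in $C^\infty$ if the $a_i$ are smooth and nonnegative \cite{CS}, or positive and H\"older continuous \cite{CDS}. Well-posedness then survives in Gevrey classes whose order drops with the regularity of the coefficients \cite{CDS,CJS}.
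\item For distributional coefficients with $a_i\ge0$, Garetto and Ruzhansky \cite{GR} introduced very weak solutions, which are nets of solutions of regularised problems with moderate growth. They proved convergence of these nets for coefficients of class $C^2$ or better.
\end{itemize}
This suggests that rougher coefficients give worse solutions. It also leaves open whether a very weak solution approximates anything when $b$ really is a distribution.

We shall see that for a typical rough $b$ the problem is better behaved than for smooth $b$, to the extent that hyperbolicity is no longer needed. Our results are the following.
\begin{itemize}
\item Let $b$ be white noise, or the derivative of a fractional Brownian motion with Hurst index $H\le1/2$. Then \emph{every} real system
\begin{equation}\label{SYS}
\partial_tu_k=\nu_k\,b(t)\cdot\nabla u_k+F_k(t,x,u,\nabla u),\quad k=1,\dots,N,\qquad u(0)=u_0,
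\end{equation}
with distinct constants $\nu_k$ is locally well-posed in Sobolev spaces, with no loss of derivatives (Theorem \ref{T:sys}). Here $F$ is smooth in $(x,u,\nabla u)$ and need only be bounded and measurable in $t$. This is a Cauchy--Kovalevskaya theorem without analyticity. It has a counterpart for scalar equations of any order (Theorem \ref{T:scalar}). There are also deterministic distributions $b$ which work for all smooth $F$ and all data at once.
\item The restriction $H\le1/2$ is optimal. For $H>1/2$ the critical Gevrey order for the class of problems \eqref{CP} with bounded $a_i$ is $H/(2H-1)$, and it does not improve if the $a_i$ are bounded below by a positive constant (Theorem \ref{T:time}).
\item For suitable polynomial regularisation scales, the very weak solutions of \eqref{CP} converge in Sobolev spaces, and the limit does not depend on the mollifiers (Theorem \ref{T:vws}).
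\end{itemize}
For instance, with white noise $b$ and any $\nu\ne0$, the Cauchy problems for
\[
\partial_t^2u+\Delta u=\nu\, b(t)\cdot\nabla\partial_tu
\qquad\text{and}\qquad
\partial_t^2u-\partial_x\big(p(\partial_xu)\big)=\nu\, b(t)\,\partial_x\partial_tu
\]
are well-posed in Sobolev spaces, the first globally and the second locally, for any smooth stress law $p$, monotone or not. The counterexamples of \cite{CDS,CS} are cured in the same way. The added terms carry no dissipation: on their own they generate translations, which preserve every Sobolev norm.

The mechanism is as follows. At frequency $\xi$, two components of \eqref{SYS} are coupled with strength $|\xi|$. After the translations are removed, the coupling carries the phase $e^{i(\nu_l-\nu_k)\xi\cdot B_t}$, which loses its memory in time $|\xi|^{-1/H}$. The growth rate is therefore $|\xi|^{2-1/H}$ instead of $|\xi|$. The interaction of a component with itself is not averaged, but it is given by a real scalar first order operator, and such an operator is always hyperbolic.

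The closest earlier result that we know is due to Bernardi and Lanconelli \cite{BL}. They exhibit a linear weakly hyperbolic model operator, ill-posed in Gevrey classes of order greater than $2$, which is regularised by noise. Stabilisation of linear ordinary differential equations by conservative noise goes back to \cite{ACW}, and regularisation of transport equations with rough drift to \cite{FGP}. The smoothing effect of the phases $e^{i\xi\cdot B_t}$ was developed by Catellier and Gubinelli \cite{CG}, and it has been used to absorb derivatives in nonresonant nonlinearities of modulated dispersive equations \cite{CGLLO,Rob}. Ghisi and Gobbino \cite{GhGo} use cancellations to construct very irregular strictly hyperbolic speeds with no loss of derivatives. In our problem the resonant part is itself quasilinear, and white noise is an endpoint at which no regularity is left to spare.

Our main tool is an energy with a correction given by a conditional expectation. The idea of such corrections is that of the perturbed test function method \cite{Kus} and of the It\^o--Tanaka trick \cite{FGP}; see \cite{GaGu1} for a fractional version of the latter.

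\section{Main results}

We write $\|\cdot\|_s$ for the norm of $H^s(\R^n)$ and $\|\cdot\|=\|\cdot\|_0$. Throughout, $b=\dot B$, where $B$ is a continuous path in $\R^n$ with $B_0=0$, of one of two kinds.
\begin{itemize}
\item[$(F_H)$] $B$ is a standard fractional Brownian motion of Hurst index $H\in(0,1)$, with the filtration $(\cF_t)$ described in Section \ref{S:path}. White noise corresponds to $H=1/2$.
\item[$(D)$] $B$ is deterministic and has occupation densities $L_t$, that is, $\int_0^t\varphi(B_r)\,dr=\int\varphi L_t\,dy$ for continuous $\varphi$, with $\sup_{t\le T}\|L_t\|_{W^{2,1}(\R^n)}<\infty$.
\end{itemize}
In case $(D)$ the probability space is trivial and all probabilistic qualifiers can be dropped. Condition $(D)$ holds for almost every continuous path, in the sense of prevalence (Proposition \ref{P:prev}). We put
\[
\theta=\max\{0,\,2-1/H\}\ \text{ in case }(F_H),\qquad \theta=0\ \text{ in case }(D).
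\]

The nonlinearity $F(t,x,u,p)$, where $p=(p_{l,i})$ stands for $(\partial_{x_i}u_l)$, is deterministic, $\R^N$-valued, Borel in $t$ and $C^\infty$ in $(x,u,p)$. We assume that $F$ and all its derivatives in $(x,u,p)$ are bounded when $(u,p)$ is bounded, and that $F(t,\cdot,0,0)$ is bounded in every $H^s$, uniformly in $t$. In case $(D)$ we require in addition that $F$ be $C^1$ in $t$ and that $\partial_tF$ satisfy the same assumptions. The only structural condition is
\begin{equation}\label{SYM}
\frac{\partial F_k}{\partial p_{l,i}}=\frac{\partial F_l}{\partial p_{k,i}}\quad(i=1,\dots,n)\qquad\text{whenever }\nu_k=\nu_l.
\end{equation}
\emph{It is vacuous when the real numbers $\nu_k$ are distinct.}

The product $b\cdot\nabla u_k$ is given a meaning by a change of variables. For $y\in\R^n$ set
\[
(S_yz)_k(x)=z_k(x+\nu_ky),\qquad \fF(t,y,z)=S_{-y}F(t,\cdot,S_yz,\nabla S_yz).
\]

\begin{definition}\label{D:sol}
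Let $\tau\le T$ be a stopping time. An adapted process $u$ with paths in $C([0,\tau];H^s)$ is a solution of \eqref{SYS} on $[0,\tau]$ if $z(t)=S_{-B_t}u(t)$ satisfies
\begin{equation}\label{Z}
z(t)=u_0+\int_0^t\fF(r,B_r,z(r))\,dr\quad\text{in }H^{s-1},\qquad 0\le t\le\tau .
\end{equation}
\end{definition}

For smooth $B$ this is the usual notion of solution, and for Brownian motion it is the Stratonovich interpretation. Here is our main theorem.

\begin{theorem}\label{T:sys}
Assume $(F_H)$ with $H\le1/2$, or $(D)$, and assume \eqref{SYM}. Let $s>n/2+7$ be an integer and let $u_0\in H^s(\R^n;\R^N)$.
\begin{itemize}
\item[(i)] There are stopping times $\tau_1\le\tau_2\le\dots\le T$ and a process $u$ solving \eqref{SYS} on each $[0,\tau_j]$ such that, almost surely, either $\tau_j=T$ for some $j$, or $\sup_j\sup_{t\le\tau_j}\|u(t)\|_s=\infty$. In particular $\sup_j\tau_j>0$ almost surely. Two solutions with the same datum agree almost surely on their common interval.
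\item[(ii)] Let $u_0^j\to u_0$ in $H^s$, and let $u^j$ be the corresponding solutions. Let $R_0>\|u_0\|_s$, and let $\tau$ be the first time at which $\|u\|_s=R_0$, or $T$ if there is none. For every $\delta>0$, the probability that $u^j$ exists on $[0,\tau]$ and $\sup_{t\le\tau}\|u^j-u\|_s\le\delta$ tends to $1$.
\item[(iii)] If $F$ is linear in $(u,p)$, then for every $s\in\R$ and $u_0\in H^s$ there is a unique solution on $[0,T]$, and
$\EE\sup_{t\le T}\|u(t)\|_s^q\le C_{s,q}\|u_0\|_s^q$ for $2\le q<\infty$.
\end{itemize}
\end{theorem}

We have not tried to optimise the lower bound on $s$. Some condition on components with equal speeds is necessary: if all $\nu_k$ coincide and $F$ does not depend on $x$, then $B$ disappears from \eqref{Z}.

For scalar equations, define the operators
\[
Q_0=1,\qquad Q_1=\partial_t,\qquad Q_{j+1}=\partial_tQ_j-\Delta Q_{j-1},
\]
and consider, for $m\ge2$,
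\begin{equation}\label{SC}
\begin{split}
&\partial_t^mu-\nu\,b(t)\cdot\nabla Q_{m-1}u=F\big(t,x,(\partial_t^j\partial_x^\alpha u)_{j<m,\,j+|\alpha|\le m}\big),\\
&\partial_t^ju(0)=g_j,\qquad 0\le j<m.
\end{split}
\end{equation}
Here $F$ is real-valued and has the regularity described above. For $m=2$ the distributional term is the one in \eqref{CP}. In terms of $w=Q_{m-1}u$ the equation reads
\begin{equation}\label{W}
\partial_tw=\nu\,b\cdot\nabla w+F+(\partial_tQ_{m-1}-\partial_t^m)u,
\end{equation}
and we understand it as in Definition \ref{D:sol}, by translating $w$.

\begin{theorem}\label{T:scalar}
Assume $(F_H)$ with $H\le1/2$, or $(D)$, and let $\nu\neq0$. Then for every $F$ the conclusions of Theorem \ref{T:sys} hold for \eqref{SC}, with $(\partial_t^ju)_{j<m}$ in place of $u$ and $\prod_{j<m}H^{s+m-1-j}$ in place of $H^s$.
\end{theorem}

In case $(F_H)$ the exceptional null sets in these theorems may depend on the equation and on the data. For \eqref{CP} the dependence on the data can be removed, and all values of $H$ can be treated. Let $G^\sigma$ be the Gevrey space of all $g$ with $e^{c\lara{\xi}^{1/\sigma}}\widehat g\in L^2$ for some $c>0$.

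\begin{theorem}\label{T:time}
Assume $(F_H)$, and let $a_i\in L^\infty(0,T)$ be real and deterministic, of any sign.
\begin{itemize}
\item[(i)] Let $H\le1/2$. Almost surely, for every $\delta>0$ there is $C$ such that for all $s\in\R$ and all $(g_0,g_1)\in H^{s+1}\times H^s$ the problem \eqref{CP} has a unique solution, and
\[
\sup_{t\le T}\big(\|u(t)\|_{s+1-\delta}+\|\partial_tu(t)\|_{s-\delta}\big)\le C\big(\|g_0\|_{s+1}+\|g_1\|_s\big).
\]
\item[(ii)] Let $H>1/2$. Almost surely, \eqref{CP} is well-posed on $[0,T]$ in $G^\sigma$ for all $1\le\sigma<H/(2H-1)$.
\item[(iii)] Let $H>1/2$ and $\sigma>H/(2H-1)$. Take $a_1=\dots=a_n=a$, $g_0=0$ and $\widehat g_1=e^{-\lara\xi^{1/\sigma}}$. If $a=-1$, then almost surely there is no solution with $(u,\partial_tu)$ bounded in any Sobolev space on any interval $[0,t_0]$, $t_0>0$. There is also a coefficient with $1/2\le a\le3/2$ for which almost surely there is no such solution on $[0,T]$.
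\end{itemize}
\end{theorem}

In particular, Theorems \ref{T:sys} and \ref{T:scalar} fail for every $H>1/2$.

We finally turn to very weak solutions. Extend $a_i$ by zero and $B$ by constants outside $[0,T]$. Take a real $\psi\in C_c^\infty(\R)$ with $\int\psi=1$, and $\varphi$ with $\widehat\varphi\in C_c^\infty(\R^n)$ and $\int\varphi=1$. With the usual notation for rescaled mollifiers, let $u_\eps$ solve \eqref{CP} with coefficients and data
\begin{equation}\label{REG}
a_{i,\eps}=a_i*\psi_{\omega},\quad b_\eps=b*\psi_{\omega},\quad g_{j,\eps}=g_j*\varphi_\eps,\qquad \omega=\eps^L,\quad 0<\eps\le1.
\end{equation}
These regularisations are moderate in the sense of \cite{GR}. The net $(u_\eps)_\eps$ is a \emph{very weak solution of order $\sigma$} if it is moderate too, that is, if it obeys locally uniform bounds $|\partial_t^k\partial_x^\alpha u_\eps|\le c_kc^{|\alpha|}(\alpha!)^\sigma\eps^{-N_k-|\alpha|}$.

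\begin{theorem}\label{T:vws}
In each of the following situations, $(u_\eps)_\eps$ is a very weak solution of every order $\sigma\ge1$, and it converges to a limit $u$ which does not depend on $\psi$, $\varphi$ or $L$.
\begin{itemize}
\item[(i)] Assume $(F_H)$ with $H\le1/2$, let $a_i$ be as in Theorem \ref{T:time}, and let $L>3/H$. Then almost surely, for all $(g_0,g_1)\in H^{s+1}\times H^s$ and $\delta>0$, the net converges in $C([0,T];H^{s+1-\delta})$ to the solution of Theorem \ref{T:time}.
\item[(ii)] Let $B$ satisfy $(D)$ and be H\"older continuous of order $h>0$, and let $L\ge3/h$. Let the $a_i$ be finite real measures on $[0,T]$ with no atom at $0$. Then for all $(g_0,g_1)\in H^s\times H^{s-2}$ the net converges in $C([0,T];H^s)$, and $\sup_t\|u(t)\|_s\le C(\|g_0\|_s+\|g_1\|_{s-2})$.
\end{itemize}
\end{theorem}

Since nonnegative distributions are measures, part (ii) covers all the coefficients $a_i$ allowed in \cite{GR}, apart from atoms at the initial time.

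After proving the basic estimate in Section \ref{S:energy}, we treat in turn
\begin{itemize}
\item[] {\bf Case 1}: first order systems (Theorem \ref{T:sys});
\item[] {\bf Case 2}: scalar equations (Theorem \ref{T:scalar});
\item[] {\bf Case 3}: coefficients depending only on time (Theorem \ref{T:time}).
\end{itemize}
Theorem \ref{T:vws} is proved in the last section.

\section{Path dependent correction of the energy}\label{S:energy}

\subsection{The driving path: general facts}\label{S:path}
In case $(F_H)$ we use the representation of Mandelbrot and Van Ness \cite{MVN},
\[
B_r=\kappa\int_{-\infty}^r\big[(r-t)^{H-1/2}-(-t)_+^{H-1/2}\big]\,dW_t,\qquad r\ge0.
\]
Here $W$ is a two-sided Brownian motion in $\R^n$, and $\kappa$ is such that each component of $B_r-B_t$ has variance $|r-t|^{2H}$. Let $\cF_t$ be the augmented filtration generated by the increments of $W$ before time $t$. For $0\le t\le r$ put $B_{t,r}=\EE(B_r|\cF_t)$. Then
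\begin{equation}\label{cond}
d_tB_{t,r}=\kappa(r-t)^{H-1/2}\,dW_t,\qquad B_{r,r}=B_r .
\end{equation}
Given $\cF_t$, the vector $B_r$ is Gaussian with mean $B_{t,r}$ and covariance $\ell(r-t)^2I$, where $\ell(r)=\kappa r^H/\sqrt{2H}$.

\begin{lemma}\label{L:V}
Assume $(F_H)$. Let $\xi\ne0$, let $\chi$ be a deterministic measurable function with $|\chi|\le1$, and put $V_t=\int_t^\infty\chi(r)\,\EE(e^{i\xi\cdot B_r}|\cF_t)\,dr$. There is an adapted process $Z$ such that
\[
\chi(t)e^{i\xi\cdot B_t}\,dt=-dV_t+Z_t\cdot dW_t,\qquad |V_t|\le C|\xi|^{-1/H},\quad |Z_t|\le C|\xi|^{-1/(2H)},
\]
where $C$ depends only on $H$.
\end{lemma}

\begin{proof}
For $t\le r$, the martingale $\Gamma_{t,r}=\EE(e^{i\xi\cdot B_r}|\cF_t)$ equals $\exp(i\xi\cdot B_{t,r}-|\xi|^2\ell(r-t)^2/2)$, and $d_t\Gamma_{t,r}=i\kappa(r-t)^{H-1/2}\Gamma_{t,r}\,\xi\cdot dW_t$. It is constant for $t\ge r$. Multiply by $\chi(r)$ and integrate in $r$. By the stochastic Fubini theorem the identity holds with
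\[
Z_t=i\kappa\,\xi\int_t^\infty\chi(r)(r-t)^{H-1/2}\Gamma_{t,r}\,dr.
\]
Both bounds follow from the substitution $r-t=|\xi|^{-1/H}r'$.
\end{proof}

A subset of a Banach space is \emph{prevalent} \cite{HSY} if it contains a Borel set all of whose translates have full measure for one fixed tight probability measure. Statements like the next one are known \cite{GeHo,GaGu2}; we include the short proof.

\begin{proposition}\label{P:prev}
Let $0\le h<1/(n+4)$. The paths satisfying $(D)$ are prevalent in the space of $C^h$ paths from $[0,T]$ to $\R^n$ starting at $0$.
\end{proposition}

\begin{proof}
Let $B$ be a fractional Brownian motion with $h<H<1/(n+4)$. Its law is tight on $C^h$. For a fixed path $\phi$, Lemma \ref{L:V} with $\chi=e^{i\xi\cdot\phi}1_{[0,T]}$ and Doob's inequality give
\[
\EE\int\lara\xi^4\sup_{t\le T}\Big|\int_0^te^{i\xi\cdot(B_r+\phi_r)}dr\Big|^2d\xi\le C\int\lara\xi^{4-1/H}d\xi<\infty .
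\]
Finiteness of the integral under the expectation is a Borel condition on $B+\phi$. It implies that the occupation densities exist and are bounded in $H^2$. They are supported in a fixed compact set, so they are bounded in $W^{2,1}$.
\end{proof}

\subsection{Interaction of components with different speeds}
Let $(\Delta_j)_{j\ge0}$ be the usual Littlewood--Paley projections, with $\Delta_j$ supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$.

\begin{lemma}\label{L:bil}
Let $\nu\ne\nu'$, $\mu,\mu'\in\{0,1\}$, $f\in H^{-\mu'}$ and $g\in H^{-\mu}$. There are numbers $c_j\ge0$, depending only on $f,g,\mu,\mu'$, with $\sum_jc_j\le C\|f\|_{-\mu'}\|g\|_{-\mu}$ and the following property. For $A\in W^{5,\infty}(\R^{2n})$ and $j\ge1$, the function
\[
I_j(y)=\int A(x,y)\,(\partial_{x_i}\Delta_jf)(x+\nu'y)\,g(x+\nu y)\,dx
\]
satisfies, for $K\in\{0,1,2,3\}$ and $w\in W^{K,1}(\R^n)$,
\[
\Big|\int w(y)I_j(y)\,dy\Big|\le C\,2^{j(1+\mu+\mu'-K)}\,c_j\,\|A\|_{W^{5,\infty}}\|w\|_{W^{K,1}} .
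\]
The constant $C$ depends only on $n,\nu,\nu'$.
\end{lemma}

\begin{proof}
Put $d=\nu'-\nu$ and $\widetilde A(x,y)=A(x-\nu y,y)$. Expanding $1=|\xi|^{2K}/|\xi|^{2K}$ on the Fourier side, write $\partial_{x_i}\Delta_jf=\sum_{|\beta|=K}\partial^\beta f_{j,\beta}$, where $f_{j,\beta}$ has spectrum in the same annulus and $\|f_{j,\beta}\|\le C2^{j(1-K)}\|\Delta_jf\|$. Then
\[
I_j(y)=d^{-K}\sum_{|\beta|=K}\int\widetilde A(x,y)\,\partial_y^\beta\big[f_{j,\beta}(x+d\,y)\big]\,g(x)\,dx .
\]
Let $\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. Integration by parts in $y$ gives
\[
\Big|\int wI_j\,dy\Big|\le C\|w\|_{W^{K,1}}2^{j(1-K)}\|\Delta_jf\|\sup_{y,\ |\beta|\le3}\big\|\widetilde\Delta_j\big(\partial_y^\beta\widetilde A(\cdot,y)\,g\big)\big\| .
\]
For $\phi\in W^{2,\infty}$ we have $\|\widetilde\Delta_j(\phi\,\Delta_kg)\|\le C2^{-2|j-k|}\|\phi\|_{W^{2,\infty}}\|\Delta_kg\|$. Indeed, for $|j-k|\ge5$ only frequencies of $\phi$ of size at least $c\,2^{\max(j,k)}$ contribute. The asserted bound follows with
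\[
c_j=2^{-j\mu'}\|\Delta_jf\|\sum_{k\ge0}2^{-|j-k|}\,2^{-k\mu}\|\Delta_kg\|,
\]
and $\sum_j c_j$ is estimated by the Cauchy--Schwarz and Young inequalities.
\end{proof}

The summability of $(c_j)$, and its independence of $A$ and $w$, will allow us to reach $H=1/2$ with coefficients that are only measurable in time.

\subsection{The energy estimate}
In the nonlinear problem the coefficients depend on time in three ways: through $z(t)$, through the explicit time variable of $F$, and through $B_t$. We give these three arguments separate names, $t$, $r$ and $y$.

\begin{definition}\label{D:adm}
Let $\tau\le T$ be a stopping time and $M\ge1$. A jointly measurable family of random real $N\times N$ matrices $A^i_t(r,x,y)$, where $1\le i\le n$, $t\in[0,\tau]$, $r\in[0,T]$ and $x,y\in\R^n$, is $M$-admissible if
\begin{itemize}
\item[(a)] it is adapted and Lipschitz in $t$, and $A^i_t(r,\cdot,\cdot)$ and $\partial_tA^i_t(r,\cdot,\cdot)$ are bounded by $M$ in $W^{5,\infty}(\R^{2n})$;
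\item[(b)] $(A^i_t)_{kl}=(A^i_t)_{lk}$ whenever $\nu_k=\nu_l$;
\item[(c)] in case $(D)$, it does not depend on $r$.
\end{itemize}
We then write $\cA_tf=S_{-B_t}\sum_iA_t^i(t,\cdot,B_t)\,\partial_{x_i}S_{B_t}f$.
\end{definition}

Let $\Pi_\Lambda$ be the orthogonal projection onto frequencies $|\xi|\le\Lambda$, and let $\Pi_\infty=I$.

\begin{proposition}\label{P:energy}
Assume $(F_H)$ or $(D)$. Let $1\le\Lambda\le\infty$, with $\Lambda<\infty$ if $\theta>0$, and put $\lambda=\Lambda^\theta$ (so $\lambda=1$ if $\theta=0$). Let $A$ be $M$-admissible. Let $f=\Pi_\Lambda f$ be an adapted process on $[0,\tau]$, continuous in $H^1(\R^n;\R^N)$ and absolutely continuous in $L^2$, with $f(0)$ deterministic. Suppose that
\[
\dot f=\Pi_\Lambda\cA_tf+g,\qquad \|g(t)\|\le M\|f(t)\|+h(t),
\]
with $h\ge0$ progressively measurable. Then for $2\le q<\infty$,
\[
\EE\sup_{t\le\tau}\|f(t)\|^q\le e^{C\lambda}\,\EE\Big(\|f(0)\|+\int_0^\tau h\,dt\Big)^q .
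\]
The constant $C$ depends only on $q,M,T,n,N,(\nu_k)$, and on $H$ or the bound in $(D)$.
\end{proposition}

\begin{proof}
By a further stopping and monotone convergence, we may assume that $\|f\|_1$ and $\int_0^\tau h$ are bounded. These bounds do not enter the estimates. The equation gives
\begin{equation}\label{fdot}
\|\dot f\|_{-1}\le C\|f\|+h .
\end{equation}

\emph{Step 1: the dangerous terms.} For $j\ge1$ put
\[
p_j(t;r,y)=2\sum_i\sum_{\nu_k\ne\nu_l}\int(A_t^i)_{kl}(r,x,y)\,(\partial_{x_i}\Delta_jf_l)(t,x+\nu_ly)\,f_k(t,x+\nu_ky)\,dx .
\]
We have $\frac d{dt}\|f\|^2=2(\cA_tf,f)+2(g,f)$. By (b) and an integration by parts, the terms of $(\cA_tf,f)$ with $\nu_k=\nu_l$ add up to $O(\|f\|^2)$. Hence, for any fixed $J\ge1$,
\begin{equation}\label{step1}
\Big|\frac d{dt}\|f\|^2-\sum_{j\ge J}p_j(t;t,B_t)\Big|\le C_J\|f\|^2+2h\|f\| .
\end{equation}
The series converges boundedly because $f$ is bounded in $H^1$. Only indices with $2^j\le2\Lambda$ occur.

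\emph{Step 2: the correction.} In case $(F_H)$, let $G_\ell$ be the centred Gaussian density with covariance $\ell^2I$, and for a function $p$ of $y$ put $P_{t,r}p=(G_{\ell(r-t)}*p)(B_{t,r})$. Define
\begin{gather*}
\cV_j(t)=\int_t^TP_{t,r}\,p_j(t;r,\cdot)\,dr,\qquad D_j(t)=\int_t^TP_{t,r}\,\partial_tp_j(t;r,\cdot)\,dr,\\
Z_j(t)=\kappa\int_t^T(r-t)^{H-1/2}P_{t,r}\,\nabla_yp_j(t;r,\cdot)\,dr .
\end{gather*}
We claim that
\begin{equation}\label{step2}
p_j(t;t,B_t)\,dt+d\cV_j=D_j\,dt+Z_j\cdot dW .
\end{equation}
Fix $r$. After the substitution $x\mapsto x-\nu_ky$, derivatives in $y$ fall only on $A$ and $\Delta_jf_l$. So $p_j$ and $\partial_tp_j$ have bounded derivatives in $y$ up to order three, with bounds that are respectively uniform and integrable in $t$. The random field $\Psi(t,\cdot)=G_{\ell(r-t)}*p_j(t;r,\cdot)$ is adapted and absolutely continuous in $t$, and
\[
\partial_t\Psi=G_{\ell(r-t)}*\partial_tp_j-\tfrac12\kappa^2(r-t)^{2H-1}\Delta_y\Psi .
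\]
Apply the It\^o--Wentzell formula to $\Psi(t,B_{t,r})$. There is no cross variation, and by \eqref{cond} the Laplacians cancel. Thus, for $t\le r$,
\[
d_t\big(P_{t,r}p_j\big)=P_{t,r}\partial_tp_j\,dt+\kappa(r-t)^{H-1/2}P_{t,r}\nabla_yp_j\cdot dW_t .
\]
At $t=r$ the quantity $P_{t,r}p_j$ equals $p_j(r;r,B_r)$. Integrate this identity over $[0,\min(t,r)]$ and then over $r\in[0,T]$. The stochastic Fubini theorem applies since $2H-1>-1$, and gives \eqref{step2}.

In case $(D)$ we put $P_{t,r}p=p(B_r)$ and $Z_j=0$. Then \eqref{step2} is the fundamental theorem of calculus.

\emph{Step 3: bounds.} In case $(F_H)$, any translate $w$ of $G_\ell$, or of a component of $\ell\nabla G_\ell$, satisfies $\|w\|_{W^{K,1}}\le C\ell^{-K}$ for $\ell\le\ell(T)$. We apply Lemma \ref{L:bil} with $K=0$ and with $K=3$. This produces the factor $\min\{1,(2^j(r-t)^H)^{-3}\}$, with numbers $c_j$ independent of $r$. Moreover,
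\begin{equation}\label{ints}
\begin{split}
\int_0^T\min\{1,(2^jr^H)^{-3}\}\,dr&\le C2^{-j(2-\theta)},\\
\int_0^Tr^{-1/2}\min\{1,(2^jr^H)^{-3}\}\,dr&\le C2^{-j(1-\theta/2)} .
\end{split}
\end{equation}
For $H\ge1/2$ these follow by scaling, and for $H<1/2$ from $r^H\ge c_T\,r^{1/2}$.

Take $\mu=\mu'=0$. In $Z_j$, put the gradient on the Gaussian and use $(r-t)^{H-1/2}=C(r-t)^{-1/2}\ell(r-t)$. We obtain
\[
|\cV_j|\le C2^{-j(1-\theta)}c_j,\qquad |Z_j|\le C2^{j\theta/2}c_j,\qquad \sum_jc_j\le C\|f\|^2 .
\]
In $\partial_tp_j$ the derivative falls on $A$, on $f_l$ or on $f_k$. We use Lemma \ref{L:bil} with $(\mu',\mu)=(0,0)$, $(1,0)$ and $(0,1)$ respectively, and obtain
\[
|D_j|\le C2^{j\theta}c_j',\qquad \sum_jc'_j\le C\big(\|f\|^2+\|\dot f\|_{-1}\|f\|\big).
\]
In case $(D)$ we have $\cV_j=\int(L_T-L_t)p_j\,dy$ and $D_j=\int(L_T-L_t)\partial_tp_j\,dy$. The same bounds, with $\theta=0$, follow from Lemma \ref{L:bil} with $K=2$.

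Let $\cV,D,Z$ be the sums over $j\ge J$. Since $\theta<1$, we can fix $J$ so that $|\cV|\le\frac12\|f\|^2$. By \eqref{fdot},
\[
|D|\le C\lambda\big(\|f\|^2+h\|f\|\big),\qquad |Z|\le C\lambda^{1/2}\|f\|^2 .
\]
These bounds also justify summing \eqref{step2} over $j\ge J$, by dominated convergence.

\emph{Step 4: conclusion.} The corrected energy $\cE=\|f\|^2+\cV$ lies between $\frac12\|f\|^2$ and $\frac32\|f\|^2$. By \eqref{step1} and \eqref{step2},
\[
d\cE\le C\lambda\big(\cE+h\,\cE^{1/2}\big)dt+Z\cdot dW,\qquad |Z|\le C\lambda^{1/2}\cE .
\]
Stop $\cE$ at $\tau$, let $\cE^*$ be its supremum over an interval $I=[t_0,t_1]$, and write $|\cdot|_q$ for the norm of $L^q(\PP)$. The Burkholder--Davis--Gundy inequality gives
\[
|\cE^*|_{q/2}\le|\cE(t_0)|_{q/2}+C\big(\lambda|I|+(\lambda|I|)^{1/2}\big)|\cE^*|_{q/2}+C\lambda\,|\cE^*|_{q/2}^{1/2}\,\Big|\int_0^\tau h\Big|_q .
\]
If $|I|\le c/\lambda$ with $c$ small, then $|\cE^*|_{q/2}\le2|\cE(t_0)|_{q/2}+C\lambda^2|\int_0^\tau h|_q^2$. We cover $[0,T]$ by at most $C\lambda$ such intervals and iterate.
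\end{proof}

\section{Case 1: well-posedness for first order systems}

In this section we prove Theorem \ref{T:sys}. Here $\theta=0$, so the estimate of Proposition \ref{P:energy} is uniform in $\Lambda$. We abbreviate $\fF(t,B_t,z)$ to $\fF(z)$.

\subsection{Linearisation and uniqueness}
Let $z,z'$ be adapted processes on $[0,\tau]$ with $\|z\|_s,\|z'\|_s\le R$. Suppose that each solves an equation $\dot z=\Pi_\Lambda\fF(z)$, with its own $\Lambda\le\infty$. By Moser's inequalities (see \cite[Chapter 2]{Maj}), for integers $k\ge1$,
\begin{equation}\label{moser1}
\|\fF(z)\|_{k-1}\le C_{R,k}(1+\|z\|_k).
\end{equation}
In particular $\|\dot z\|_{s-1}\le C_R$. Since $s-1>n/2+6$, the functions $z,z',\dot z,\dot z'$ are bounded by $C_R$ in $W^{6,\infty}$. With $z_\vartheta=\vartheta z+(1-\vartheta)z'$, put
\[
A_t^i(r,x,y)=\int_0^1\frac{\partial F}{\partial p_{\cdot,i}}\big(r,x,S_yz_\vartheta(t),\nabla S_yz_\vartheta(t)\big)\,d\vartheta .
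\]
In case $(D)$ we use $t$ instead of $r$ as the first argument of $F$. By the bounds just noted and \eqref{SYM}, this family is $C_R$-admissible. Denote the corresponding operator by $\cA_t[z,z']$. The mean value theorem gives
\begin{equation}\label{diff}
\big\|\fF(z)-\fF(z')-\cA_t[z,z'](z-z')\big\|\le C_R\|z-z'\| .
\end{equation}
Translations commute with derivatives, so the chain rule and Moser's commutator inequality give, for $z\in H^{s+2}$,
\begin{equation}\label{moser2}
\big\|\partial^\alpha\fF(z)-\cA_t[z,z]\,\partial^\alpha z\big\|\le C_R(1+\|z\|_{s+1}),\qquad|\alpha|\le s+1 .
\end{equation}

Now let $z,z'$ be two solutions of \eqref{Z} with the same datum, stopped when one of their $H^s$ norms reaches $R$. By \eqref{diff}, Proposition \ref{P:energy} applies to $f=z-z'$ with $\Lambda=\infty$ and $h=0$, and gives $f=0$. Letting $R\to\infty$ proves uniqueness.

\subsection{Existence}
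We use a variant of the argument of Bona and Smith \cite{BS}. For $i\ge1$, let $z^i$ solve
\begin{equation}\label{gal}
\dot z^i=\Pi_{4^i}\fF(z^i),\qquad z^i(0)=\Pi_{2^i}u_0 .
\end{equation}
This is an ordinary differential equation in $\Pi_{4^i}L^2$ with a locally Lipschitz right-hand side. Its solution is adapted and exists as long as it stays bounded. Put $\gamma_i=2^{-i}(1+\|\Pi_{2^{i+1}}u_0\|_{s+1})$. Then
\begin{equation}\label{tail}
\sum_{i\ge k}\gamma_i^2\le C4^{-k}+C\int\min\{1,4^{-k}\lara\xi^2\}\lara\xi^{2s}|\widehat u_0|^2\,d\xi\longrightarrow0\qquad(k\to\infty),
\end{equation}
uniformly for $u_0$ in a compact subset of $H^s$.

Fix $k\ge1$ and $R>\|u_0\|_s$. For $i\ge k$, let $\tau^i$ be the first time at which one of $\|z^k\|_s,\dots,\|z^i\|_s$ reaches $R$, or $T$ if there is none. These stopping times decrease to a stopping time $\tau_{k,R}$, which is nondecreasing in $k$ and in $R$.

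Work on $[0,\tau^{i+1}]$, and let $z$ be $z^i$ or $z^{i+1}$. By \eqref{moser2}, Proposition \ref{P:energy} applies to the vector $f=(\partial^\alpha z)_{|\alpha|\le s+1}$, with the speeds $\nu_l$ repeated, with block diagonal coefficients and with $h=C_R$. Therefore
\[
\EE\sup_{t\le\tau^{i+1}}\big(1+\|z^i\|_{s+1}+\|z^{i+1}\|_{s+1}\big)^2\le C_R4^i\gamma_i^2 .
\]
The difference $d_i=z^{i+1}-z^i$ satisfies $\|d_i(0)\|\le2^{-is}\gamma_i$ and
\[
\dot d_i=\Pi_{4^{i+1}}\big(\fF(z^{i+1})-\fF(z^i)\big)+(\Pi_{4^{i+1}}-\Pi_{4^i})\fF(z^i).
\]
By \eqref{moser1}, the last term has $L^2$ norm at most $h=C_R4^{-is}(1+\|z^i\|_{s+1})$. So \eqref{diff} and Proposition \ref{P:energy} give $\EE\sup_{t\le\tau^{i+1}}\|d_i\|^2\le C_R4^{-is}\gamma_i^2$. Altogether,
\[
X_i:=\sup_{t\le\tau^{i+1}}\big(2^{is}\|d_i\|+2^{-i}\|d_i\|_{s+1}\big)\qquad\text{satisfies}\qquad\EE X_i^2\le C_R\gamma_i^2 .
\]
Since $2^{js}\|\Delta_jd_i\|\le C2^{-|i-j|}X_i$, Young's inequality yields
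\begin{equation}\label{cauchy}
\sup_{t\le\tau^{i'}}\|z^{i'}-z^{i}\|_s^2\le C_0\sum_{l\ge i}X_l^2,\qquad k\le i\le i'.
\end{equation}
Hence, almost surely, $z^i$ converges in $C([0,\tau_{k,R}];H^s)$. By \eqref{diff} and \eqref{moser1} we can pass to the limit in the integrated form of \eqref{gal}, so the limit $z$ solves \eqref{Z}. The limits for different $(k,R)$ agree, since the sequence $(z^i)$ does not depend on $(k,R)$.

Let $0<\delta\le1/2$, and consider the event $C_0\sum_{l\ge k}X_l^2\le\delta^2$. On this event $\|z-z^k\|_s\le\delta$ on $[0,\tau_{k,R}]$. Suppose also that $\tau_{k,R}<T$. Then $\tau^i<T$ for large $i$, so one of $z^k,\dots,z^i$ has norm $R$ at time $\tau^i$, and \eqref{cauchy} gives $\|z^k(\tau^i)\|_s\ge R-\delta$. By continuity of $z^k$, the same holds at time $\tau_{k,R}$. Chebyshev's inequality now gives the following statement.
\begin{itemize}
\item[$(*)$] With probability at least $1-C_R\delta^{-2}\sum_{i\ge k}\gamma_i^2$, we have $\|z-z^k\|_s\le\delta$ on $[0,\tau_{k,R}]$, and either $\tau_{k,R}=T$, or both $\|z\|_s$ and $\|z^k\|_s$ are at least $R-1$ at time $\tau_{k,R}$.
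\end{itemize}
By \eqref{tail}, for each $R$ there is almost surely a $k$ for which this alternative holds. Part (i) follows with $u=S_Bz$ and $\tau_j=\tau_{j,\|u_0\|_s+j}$.

\subsection{Continuous dependence and the linear case}
For (ii), take $R=R_0+3$ and $\delta\le 1/2$. Let $z_j$ and $z_j^k$ correspond to the datum $u_0^j$, with $j$ large. By \eqref{tail} we can fix $k$ so that the exceptional probability in $(*)$ is as small as we like, for $u_0$ and for each $u_0^j$.

On the event in $(*)$ for $u_0$ we have $\tau_{k,R}\ge\tau$, since $\|z\|_s\le R_0<R-1$ on $[0,\tau]$. Thus $\|z^k-z\|_s\le\delta$ on $[0,\tau]$. By continuous dependence for \eqref{gal}, for all $j$ beyond a random finite index, $z_j^k$ exists on $[0,\tau]$ and stays within $\delta$ of $z^k$. Then $\|z_j^k\|_s\le R_0+1<R-1$ on $[0,\tau]$. On the event in $(*)$ for $u_0^j$, it follows that $z_j$ exists on $[0,\tau]$ and $\|z_j-z\|_s\le3\delta$ there. This proves (ii).

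For (iii), note that if $F$ is linear then the solutions of \eqref{gal} are global and no constant depends on $R$. For $u_0\in H^\infty$ we may take $R=\infty$ above, and we obtain a solution in $C([0,T];H^\infty)$. Let $s\in\R$. The operators $[\lara D^s,\cA_t]\lara D^{-s}$ are uniformly bounded on $L^2$, and the zero order part of $\fF$ is uniformly bounded on $H^s$. So Proposition \ref{P:energy}, applied to $\lara D^sz$ with $\Lambda=\infty$, gives the estimate in (iii). Existence for $u_0\in H^s$ follows by density. Uniqueness follows by applying the proposition to $\lara D^{s-1}(z-z')$. The proof of Theorem \ref{T:sys} is complete. \qed

\section{Case 2: well-posedness for scalar equations}

We prove Theorem \ref{T:scalar} by reducing \eqref{SC} to a system that satisfies \eqref{SYM}. Introduce the tensors
\[
v_j=\nabla^{m-1-j}Q_ju,\qquad 0\le j\le m-1,
\]
so that $v_{m-1}=w$. Let $v'$ be the vector of all derivatives of $u$ in $(t,x)$ of order at most $m-2$.

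By induction, $\partial_t^j$ is a linear combination of the operators $\Delta^lQ_{j-2l}$. Hence each derivative of $u$ of order $m-1$ is a linear combination of entries of $v_0,\dots,v_{m-1}$. Each derivative of order $m$ other than $\partial_t^mu$ is an $x$-derivative of such a combination. We fix one such expression for each of these derivatives. Then \eqref{W} and the recurrence for $Q_j$ give a system
\begin{equation}\label{red}
\begin{aligned}
\partial_tv'&=\Theta(v',v),\\
\partial_tv_j&=\nabla v_{j+1}+\operatorname{div}v_{j-1},\qquad 0\le j\le m-2,\quad v_{-1}=0,\\
\partial_tw&=\nu\,b\cdot\nabla w+\widetilde F(t,x,v',v,\nabla v).
\end{aligned}
\end{equation}
Here $\Theta$ is a constant linear map, $\nabla$ adds an index in the first position, and $\operatorname{div}$ contracts the first index.

Assign the speed $\nu$ to $w$ and the speed $0$ to all other unknowns. For $j+1\le m-2$, the equation for the entry $(v_j)_{iI}$ contains $\partial_{x_i}(v_{j+1})_I$, and the equation for $(v_{j+1})_I$ contains $\partial_{x_i}(v_j)_{iI}$, both with coefficient $1$. There are no other first order couplings among unknowns of speed $0$. Since $w$ is the only unknown of speed $\nu$, condition \eqref{SYM} holds. The data computed from $(g_j)$ belong to $H^s$, so Theorem \ref{T:sys} applies to \eqref{red}.

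A solution of \eqref{SC} gives a solution of \eqref{red}, with equivalent norms. Conversely, take a solution of \eqref{red} with these data. Define $\widehat u$ by solving $Q_{m-1}u=w$, with data $g_0,\dots,g_{m-2}$, as an ordinary differential equation for each $\xi$. The quantities $v',v_0,\dots,v_{m-2}$ built from this $u$ satisfy the first two lines of \eqref{red}, with the same $w$ and the same data as the given solution. On the Fourier side these two lines form a linear system of ordinary differential equations, so the two sets of quantities coincide. Thus $u$ has the required regularity and satisfies \eqref{W}. Finally, $\partial_t^{m-1}u(0)=g_{m-1}$ by the choice of $w(0)$. \qed

\section{Case 3: coefficients depending only on time}

Put $a(t,\xi)=\sum_ia_i(t)\xi_i^2$, $e_t=e^{i\xi\cdot B_t}$ and $\zeta=\bar e_t\,\partial_t\widehat u$. The problem \eqref{CP} becomes
\begin{equation}\label{ODE}
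\frac d{dt}\begin{pmatrix}\lara\xi\widehat u\\ \zeta\end{pmatrix}=M(t,\xi)\begin{pmatrix}\lara\xi\widehat u\\ \zeta\end{pmatrix},\qquad
M=\begin{pmatrix}0&\lara\xi e_t\\ -a(t,\xi)\lara\xi^{-1}\bar e_t&0\end{pmatrix}.
\end{equation}
In particular, solutions are unique. Let $U(t,\xi)$ be the fundamental matrix with $U(0,\xi)=I$, and let $K(\xi)=\sup_{t\le T}|U(t,\xi)|\ge1$, where $|\cdot|$ is the operator norm. Since $M$ is traceless, $|U^{-1}|=|U|$.

\subsection{Well-posedness}
Parts (i) and (ii) of Theorem \ref{T:time} follow from the next lemma and Plancherel's theorem, since $1/\theta=H/(2H-1)$ for $H>1/2$.

\begin{lemma}\label{L:K}
Almost surely, the following holds for all $\xi$, with random constants. If $H\le1/2$, then $K(\xi)\le C_\delta\lara\xi^\delta$ for every $\delta>0$. If $H>1/2$, then $K(\xi)\le C\exp(C\lara\xi^\theta)$.
\end{lemma}

\begin{proof}
The pair $(v,w)=(\nabla u,\partial_tu)$ solves $\partial_tv=\nabla w$, $\partial_tw=b\cdot\nabla w+\sum_ia_i\partial_{x_i}v_i$. With speed $0$ for $v$ and speed $1$ for $w$, this system has admissible coefficients. Let $|\xi|\ge1$. Take data whose Fourier transforms are constant multiples of the $L^2$-normalised indicator function of a small ball centred at $\xi$. Apply Proposition \ref{P:energy} to the real and imaginary parts, with $\Lambda=|\xi|+1$, and let the radius tend to $0$. Since $U$ is continuous in $\xi$, Fatou's lemma gives
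\[
\EE K(\xi)^q\le\exp(C_q\lara\xi^\theta).
\]
For $|\xi|\le1$ this follows from Gronwall's lemma. Hence, almost surely, for all integers $q\ge2$,
\begin{equation}\label{Kint}
\int K(\xi)^q\lara\xi^{-n-1}\exp(-C_q\lara\xi^\theta)\,d\xi<\infty .
\end{equation}
The formula $\partial_\xi U=U\int_0^tU^{-1}(\partial_\xi M)U\,dr$ shows that $K$ is locally Lipschitz and $|\nabla K|\le C\lara\xi K^3$, where $C$ depends on $\sup_t|B_t|$. Thus $|\nabla(K^{-2})|\le C\lara\xi$, and $K\ge K(\xi)/2$ on the ball about $\xi$ of radius $c\lara\xi^{-1}K(\xi)^{-2}$. Restricting \eqref{Kint} to this ball gives
\[
K(\xi)^{q-2n}\le C\lara\xi^{2n+1}\exp(C_q\lara\xi^\theta).
\]
It remains to take $q$ large.
\end{proof}

\subsection{Sharpness of the threshold}
Now let $H>1/2$, so that $0<\theta<1$, and let $a_1=\dots=a_n=a$. With $\lambda=|\xi|$ and $v=\lambda\widehat u$, the system \eqref{ODE} reads
\begin{equation}\label{vz}
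\dot v=\lambda e_t\zeta,\qquad\dot\zeta=-\lambda a\,\bar e_tv .
\end{equation}
Differentiation along \eqref{vz} is given by the vector field $\lambda(e_tX_a+\bar e_t\bar X_a)$, where $X_a=\zeta\partial_v-a\bar v\partial_{\bar\zeta}$. Put
\[
\rho=|v|^2+|\zeta|^2,\qquad\cL_a=\bar X_aX_a+X_a\bar X_a,\qquad c_H=\int_0^\infty e^{-r^{2H}/2}\,dr .
\]

\begin{lemma}\label{L:growth}
Let $\fa(r)$ be a smooth real periodic function. Let $f(r,v,\zeta)$ be real, and let $f-\log\rho$ be smooth on $\R\times(\C^2\setminus0)$, periodic in $r$ and homogeneous of degree $0$ in $(v,\zeta)$. Suppose that
\begin{equation}\label{lyap}
\big(\partial_r+c_H\cL_{\fa(r)}\big)f\ge c>0 .
\end{equation}
Fix $I=[t_0,t_1]\subset[0,T]$ with $t_0<t_1$, and let $a(t)=\fa(\mu^\theta t)$ on $I$. Then
\[
\PP\big(\log\rho(t_1)-\log\rho(t_0)\ge\tfrac12c\,|I|\,\mu^\theta\big)\to1\qquad(\mu\to\infty),
\]
uniformly for $\mu\le|\xi|\le\mu+1$ and for nonzero adapted solutions of \eqref{vz}.
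\end{lemma}

\begin{proof}
Write $X=X_{\fa(r)}$. The functions $\phi=Xf$, $\phi_1=XXf$ and $\phi_2=\bar XXf$ are homogeneous of degree $0$. Along the solution, with $r=\mu^\theta t$, they are bounded, and Lipschitz in $t$ with constant $C\lambda$. We have $\frac d{dt}f=\mu^\theta\partial_rf+2\operatorname{Re}(\lambda e_t\phi)$. Lemma \ref{L:V} with $\chi=1$ and an integration by parts give
\[
\lambda\int_Ie\,\phi\,dt=-\lambda[V\phi]_{t_0}^{t_1}+\lambda\int_I\phi\,Z\cdot dW+\lambda\mu^\theta\int_IV\partial_r\phi\,dt+\lambda^2\int_IV(e\,\phi_1+\bar e\,\phi_2)\,dt .
\]
In $L^1(\PP)$ the first three terms are $O(\lambda^{\theta-1})$, $O(\lambda^{\theta/2})$ and $O(\lambda^{2\theta-1})$, hence $o(\lambda^\theta)$. The last term equals
\[
\lambda^\theta\int_I\big(c_H\phi_2+Y_1\phi_1+Y_2\phi_2\big)\,dt,\qquad Y_1=\lambda^{1/H}Ve,\quad Y_2=\lambda^{1/H}V\bar e-c_H .
\]

We claim that $\EE|\int_IY_j\phi_j\,dt|\to0$. The processes $Y_j$ are bounded. By self-similarity and rotation invariance, the law of $t\mapsto Y_j(\lambda^{-1/H}t)$ does not depend on $\xi$. For $|\xi|=1$,
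\[
V_t\bar e_t=\int_0^\infty\exp\big(i\beta_{t,r}-\ell(r)^2/2\big)\,dr,\qquad\beta_{t,r}=\xi\cdot\EE(B_{t+r}-B_t|\cF_t),
\]
where $\beta_{t,r}$ is a centred Gaussian variable with standard deviation at most $r^H$. Also $\EE(V_t\bar e_t)=\int_0^\infty\EE e^{i\xi\cdot(B_{t+r}-B_t)}dr=c_H$. Thus $Y_2(t)$ is a fixed centred functional of the increments of $W$ shifted by $t$. This shift is mixing, so $\EE Y_2(t)\overline{Y_2(t')}\to0$ as $|t-t'|\to\infty$. For $Y_1$, the variable $2\xi\cdot(B_t-B_{t'})+\beta_{t,r}-\beta_{t',r'}$ is centred Gaussian, and therefore
\[
\big|\EE Y_1(t)\overline{Y_1(t')}\big|\le\iint\exp\Big(-\tfrac12\big[\ell(r)^2+\ell(r')^2+\big(2|t-t'|^H-r^H-r'^H\big)_+^2\big]\Big)dr\,dr' ,
\]
which also tends to $0$.

Consequently, the mean of $Y_j$ over an interval of length $R\lambda^{-1/H}$ tends to $0$ in $L^2(\PP)$ as $R\to\infty$, uniformly in $\xi$ and in the position of the interval. On such an interval $\phi_j$ varies by $O(R\lambda^{1-1/H})$. Divide $I$ into such intervals, with one shorter remainder, and let $\lambda\to\infty$ and then $R\to\infty$. This proves the claim.

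Since $\lambda/\mu\to1$, we conclude that
\[
[f]_{t_0}^{t_1}=\mu^\theta\int_I(\partial_r+c_H\cL_\fa)f\,dt+o(\mu^\theta)\qquad\text{in }L^1(\PP).
\]
The lemma follows from \eqref{lyap}, because $f-\log\rho$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:time}(iii)]
\emph{Two Lyapunov functions.} For $\fa=-1$ we have $X\rho=2\zeta\bar v$ and $\bar XX\rho=2\rho$. Hence
\[
\cL_{-1}\log\rho=4-8|v|^2|\zeta|^2\rho^{-2}\ge2,
\]
and \eqref{lyap} holds with $f=\log\rho$.

Next let $\fa(r)=1+\sqrt2\,\delta\cos(\Omega r)$. The mean of $\cL_{\fa(r)}$ over a period is
\[
\cL^0=\cL_1+2\delta^2|v|^2\partial_\zeta\partial_{\bar\zeta}.
\]
Put $\eta=(|v|^2-|\zeta|^2)/\rho$. Direct computation gives
\[
X_1\rho=0,\qquad\cL_1\eta=-4\eta,\qquad|v|^2\partial_\zeta\partial_{\bar\zeta}\log\rho=(1+\eta)^2/4 .
\]
So $f_0=\log\rho+\delta^2\eta/4$ satisfies $\cL^0f_0=\delta^2(1+\eta^2)/2+O(\delta^4)$. Fix $\delta\le1/4$ so small that $\cL^0f_0\ge\delta^2/3$. The function
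\[
f_1(r,\cdot)=-c_H\int_0^r(\cL_{\fa(r')}-\cL^0)f_0\,dr'
\]
is periodic in $r$ and homogeneous of degree $0$, and $\cL_{\fa(r)}f_1=O(1/\Omega)$. Since
\[
(\partial_r+c_H\cL_\fa)(f_0+f_1)=c_H\cL^0f_0+c_H\cL_\fa f_1,
\]
we can fix $\Omega$ so that \eqref{lyap} holds for $f=f_0+f_1$. Note that $1/2\le\fa\le3/2$.

\emph{The positive coefficient.} Let $t_k=T(1-2^{-k})$, $k\ge0$. On $[t_{k-1},t_k)$ put $a(t)=\fa(\mu_k^\theta t)$, with $\mu_k\to\infty$ chosen inductively as follows. Wherever $a$ is smooth, \eqref{vz} gives $\frac d{dt}(a|v|^2+|\zeta|^2)=a'|v|^2$. Thus $\rho(t_{k-1},\xi)\ge c_k\rho(0,\xi)$, where $c_k>0$ depends only on $\mu_1,\dots,\mu_{k-1}$. By Lemma \ref{L:growth} we can choose $\mu_k$ so large that
\begin{equation}\label{big}
\PP\Big(\rho(t_k,\xi)\ge\exp\big(\mu_k^{\theta-1/k}\big)\rho(0,\xi)\Big)\ge1-2^{-k}\qquad\text{for }\mu_k\le|\xi|\le\mu_k+1 .
\end{equation}
By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, almost surely and for all large $k$, the inequality inside \eqref{big} holds on at least half of this shell. For our data, $\rho(0,\xi)=e^{-2\lara\xi^{1/\sigma}}$ with $1/\sigma<\theta$. Hence $\int\lara\xi^{2s}\rho(t_k,\xi)\,d\xi\to\infty$ for every $s\in\R$, which proves the assertion for this coefficient.

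\emph{The coefficient $a=-1$.} Fix a rational $t\in(0,T]$. Lemma \ref{L:growth} on $[0,t]$ gives \eqref{big} with $t_k$ replaced by $t$, for a suitable sequence $\mu_k$. The same argument shows that, almost surely, $(u(t),\partial_tu(t))$ belongs to no Sobolev space. This holds simultaneously for all rational $t$.
\end{proof}

\section{Consistency with very weak solutions}

\begin{proof}[Proof of Theorem \ref{T:vws}]
Put $B^\eps_t=\int_0^tb_\eps$. In case (i), fix $h<H$ with $Lh>3$; then $B$ is almost surely H\"older continuous of order $h$. In both cases $|B^\eps-B|\le C\omega^h$ on $[0,T]$. Only frequencies $|\xi|\le C/\eps$ occur in $u_\eps$.

(i) Let $M_\eps$ and $U_\eps$ be the matrices of \eqref{ODE} for the regularised problem, and put $R_\eps(t)=\int_0^t(M_\eps-M)\,dr$. Replacing $B$ by $B^\eps$ changes $M$ by $O(\lara\xi^2\omega^h)$. Moving the mollifier from $a_i$ onto $1_{[0,t]}\bar e$ gives
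\[
\Big|\int_0^t(a_{i,\eps}-a_i)\bar e_r\,dr\Big|\le C(|\xi|\omega^h+\omega).
\]
Hence $|R_\eps|\le C\lara\xi^2\omega^h$. By Duhamel's formula and an integration by parts,
\[
U_\eps-U=R_\eps U_\eps+U\int_0^tU^{-1}(MR_\eps-R_\eps M_\eps)U_\eps\,dr,
\]
and therefore
\[
\sup_t|U_\eps-U|\le CK(\xi)^2\lara\xi^3\omega^h\sup_t|U_\eps| .
\]
By Lemma \ref{L:K} and $Lh>3$, the factor $K^2\lara\xi^3\omega^h$ tends to $0$ uniformly for $|\xi|\le C/\eps$. Thus $\sup_t|U_\eps-U|\le o(1)K(\xi)$ there. Since $K(\xi)\le C_\delta\lara\xi^\delta$ and $g_{j,\eps}\to g_j$, we obtain $u_\eps\to u$ in $C([0,T];H^{s+1-\delta})$. We also see that $\partial_tu_\eps$ is bounded in $H^{s-\delta}$.

(ii) Put $\Phi(r,t)=\int_r^te^{i\xi\cdot B_{r'}}dr'$, and define $\Phi_\eps$ in the same way from $B^\eps$. Condition $(D)$ gives $|\Phi|\le C\lara\xi^{-2}$. Since $\omega^h\le\eps^3$, also $|\Phi_\eps|\le C\lara\xi^{-2}$ for $|\xi|\le C/\eps$. Eliminating $\zeta$ from \eqref{ODE}, we find
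\begin{equation}\label{volt}
\widehat u_\eps(t)=\widehat g_{0,\eps}+\Phi_\eps(0,t)\,\widehat g_{1,\eps}-\int_0^t\Phi_\eps(r,t)\,e^{-i\xi\cdot B^\eps_r}\,\widehat u_\eps(r)\,a_\eps(r,\xi)\,dr .
\end{equation}
Since $\int_0^T|a_\eps(r,\xi)|\,dr\le C|\xi|^2$, Gronwall's lemma yields
\begin{equation}\label{dom}
|\widehat u_\eps(t,\xi)|+\lara\xi^{-2}|\partial_t\widehat u_\eps(t,\xi)|\le C\big(|\widehat g_0(\xi)|+\lara\xi^{-2}|\widehat g_1(\xi)|\big),
\end{equation}
uniformly in $\eps$, $t$ and $\xi$.

For fixed $\xi$, the functions $\widehat u_\eps(\cdot,\xi)$ are thus bounded and equicontinuous. The kernel $\Phi(r,t)1_{r\le t}$ is continuous and vanishes for $r\ge t$, and the $a_i$ have no atom at $0$. So every uniform limit point solves \eqref{volt} with the indices $\eps$ removed and with the measure $a(dr,\xi)$ in place of $a_\eps(r,\xi)\,dr$. This equation has at most one continuous solution. Indeed $|\Phi(r,t)|\le t-r$, so the difference $d$ of two solutions satisfies $|d(t)|\le C_\xi\int_0^t\sup_{[0,t']}|d|\,dt'$. Hence $\widehat u_\eps(\cdot,\xi)$ converges uniformly on $[0,T]$ to a limit independent of $\psi$, $\varphi$ and $L$. By \eqref{dom} and dominated convergence, $u_\eps$ converges in $C([0,T];H^s)$, and the limit obeys the stated bound.

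It remains to check moderateness. In both cases $u_\eps$ and $\partial_tu_\eps$ are bounded in a fixed Sobolev space, uniformly for $\eps\in(0,1]$, and have spectrum in $|\xi|\le C/\eps$. Each derivative of the regularised coefficients is bounded by a power of $1/\eps$. Differentiating the equation in $t$ and using Bernstein's inequality, we get $|\partial_t^k\partial_x^\alpha u_\eps|\le c_k\eps^{-N_k}(C/\eps)^{|\alpha|}$. So $(u_\eps)_\eps$ is a very weak solution of every order $\sigma\ge1$.
\end{proof}

\begin{remark}
For \eqref{SYS}, mollifying $b$ alone may produce an ill-posed problem, so a regularisation in $x$ is needed as well. The solutions of \eqref{gal} depend continuously on the path $B$ in the uniform norm. By $(*)$, the solution of Theorem \ref{T:sys} is therefore the limit in probability, on the interval $[0,\tau]$ of part (ii), of the solutions of these truncated problems with coefficient $b*\psi_\omega$, when first $\omega\to0$ and then the truncation is removed. Again the limit does not depend on $\psi$.
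\end{remark}

\end{document}
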